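\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\BB}{{\mathcal{B}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\EE}{{\mathcal{E}}}
\newcommand{\VV}{{\mathcal{V}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[The second term in the average length of a trajectory]
{The second term in the average length of a billiard trajectory
in a flat two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Periodic Lorentz gas; first exit time; Kloosterman sums; Maass forms}
\subjclass[2020]{Primary: 11P21; Secondary: 11B57, 11F72, 82C40}

\begin{abstract}
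A particle leaves the center of a hole of radius $\eps$ in the flat torus
in the direction $\omega$, and falls back into the hole at time
$\tilde\tau_\eps(\omega)$. Boca, Gologan and Zaharescu found the main term
of the moments of $\tilde\tau_\eps$. For every $r>0$ and every interval
$I\subseteq[0,\frac\pi4]$ of positive length we show that
\[
\int_I\tilde\tau_\eps^r(\omega)\,d\omega=c_r|I|\eps^{-r}
+\big(\Phi_{r,I}(\ln\tfrac1\eps)+o(1)\big)\eps^{1-r}
\qquad\mbox{as $\eps\to0^+$},
\]
where $\Phi_{r,I}$ is an almost periodic function, given explicitly in
terms of Maass cusp forms, which is never identically zero. The error in
the one-term formula therefore has exact order $\eps^{1-r}$. The upper
bound is uniform in $I$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Place a disc of radius $0<\eps<\frac12$ at each nonzero point of $\Z^2$.
A particle sent from the origin in the direction $\omega$ with unit speed
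has \emph{first exit time}
\[
\tilde\tau_\eps(\omega)=\inf\big\{\tau>0\,;\,
\dist\big((\tau\cos\omega,\tau\sin\omega),\Z^2\setminus\{0\}\big)\le\eps\big\}.
\]
This is a free path length in the periodic Lorentz gas. It is also the
length of a shot played from a corner of a square billiard table with
pockets of radius $\eps$. By symmetry we may assume that
$\omega\in[0,\frac\pi4]$.

Sinai asked in 1981 for the behavior of the moments of $\tilde\tau_\eps$.
For complex $\nu$ let $\psi_\nu$ be the even continuous function on
$\R/\Z$ with
\[
\psi_\nu(x)=\frac{1-(1-x)^\nu}{x(1-x)}\quad(0<x\le\tfrac12),
\qquad\mbox{and let}\quad
\hat\psi_\nu(n)=\int_0^1\psi_\nu(x)\cos(2\pi nx)\,dx .
\]
For $r>0$ and a closed interval $I\subseteq[0,\frac\pi4]$ put
\[
c_r=\frac{6\,\hat\psi_r(0)}{\pi^2r(r+1)},\qquad
E_{r,I}(\eps)=\eps^r\int_I\tilde\tau_\eps^r(\omega)\,d\omega-c_r|I| .
\]
Boca, Gologan and Zaharescu \cite{BGZ1}, who write $c_r$ in a different
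form, proved that $E_{r,I}(\eps)\ll_{r,\delta}\eps^{1/8-\delta}$, with
exponent $\frac14-\delta$ when $r=2$. They computed the limit distribution
of $\eps\tilde\tau_\eps$ in \cite{BGZ2}. Bykovskii and Ustinov \cite{BU}
obtained the distribution function with error
$O_\delta(\eps^{1/2-\delta})$. This gives the same error for the moments,
and it is the best bound that we know of in the literature. These works
rest on Weil's bound for Kloosterman sums. Marklof and Str\"ombergsson
\cite{MS} proved by ergodic methods that the limit distribution exists in
every dimension.

We determine the exact order of the error.

\begin{thm}\label{T1.1}
Let $r>0$. Uniformly for $0<\eps<\frac12$ and $I\subseteq[0,\frac\pi4]$,
\[
\eps^r\int_I\tilde\tau_\eps^r(\omega)\,d\omega=c_r|I|+O_r(\eps).
\]
For every $I$ of positive length,
\[
\liminf_{\eps\to0^+}\frac{E_{r,I}(\eps)}{\eps}<0<
\limsup_{\eps\to0^+}\frac{E_{r,I}(\eps)}{\eps}.
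\]
\end{thm}

In particular the main term dominates as soon as $|I|/\eps\to\infty$. It
does not for $I=[0,\eps]$, where $\tilde\tau_\eps\le1$.

The oscillation in Theorem \ref{T1.1} comes from a second term. Let
\[
u_j(x+iy)=\sqrt y\sum_{n\ne0}\rho_j(n)K_{it_j}(2\pi|n|y)e^{2\pi inx}
\]
run through an orthonormal basis of Hecke--Maass cusp forms for
$SL_2(\Z)$, with Laplace eigenvalues $\frac14+t_j^2$, $t_j>1$, and Hecke
eigenvalues $\lambda_j(n)$. Set
\begin{gather*}
\alpha_j=\frac{|\rho_j(1)|^2}{\cosh\pi t_j},\qquad
\gamma(t)=2(2\pi)^{-2it}\Gamma(2it)\cosh\pi t,\\
J=[x_1,x_2]=\tan I,\qquad \Lambda(x)=\sqrt{1+x^2},\qquad
H_s(m)=2\int_J\frac{\cos(2\pi mx)}{\Lambda(x)^{s}}\,dx,\\
A_j=\sum_{n\ge1}\hat\psi_r(n)\lambda_j(n)n^{-it_j},\qquad
B_j=\sum_{m\ge1}H_{1+2it_j}(m)\lambda_j(m)m^{-it_j},
\end{gather*}
and
\begin{equation}\label{1.1}
\Phi_{r,I}(y)=2\re\sum_{u_j\ \mathrm{even}}
\frac{\alpha_j\gamma(t_j)A_jB_j}{(r-1+2it_j)(r+2it_j)}\,e^{2it_jy}.
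\end{equation}

\begin{thm}\label{T1.2}
Let $r>0$ and let $I\subseteq[0,\frac\pi4]$ have positive length.

{\em (i)} The series \eqref{1.1} converges absolutely, and
\begin{equation}\label{1.2}
E_{r,I}(\eps)=\eps\,\Phi_{r,I}(\ln\tfrac1\eps)+o(\eps)
\qquad\mbox{as $\eps\to0^+$}.
\end{equation}

{\em (ii)} After terms with equal $t_j$ are collected, infinitely many
coefficients in \eqref{1.1} are nonzero.
\end{thm}

For the mean free path this reads
\[
\frac4\pi\int_0^{\pi/4}\tilde\tau_\eps(\omega)\,d\omega
=\frac{6\ln2}{\pi^2\eps}+\frac4\pi\,\Phi_{1,[0,\pi/4]}(\ln\tfrac1\eps)+o(1),
\]
where the second term is bounded and has no limit. The remainder in
\eqref{1.2} can be improved for the full range of directions, but not in
general.

\begin{thm}\label{T1.3}
Let $r>0$.

{\em (i)} For $I=[0,\frac\pi4]$ the remainder in \eqref{1.2} is
$O_r\big(\eps\exp(-c\sqrt{\ln(1/\eps)})\big)$ for some $c>0$.

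{\em (ii)} Given a positive function $\vartheta(\eps)$ tending to $0$ with
$\eps$, there is an interval $I=[0,b]$ for which this remainder is not
$O(\eps\vartheta(\eps))$.
\end{thm}

Let $\tilde R_\eps(\omega)$ be the number of times the billiard ball hits
a cushion. The exponent $\frac18-\delta$ of \cite[Theorem 1.4]{BGZ1}
improves in the same way.

\begin{cor}\label{C1.4}
For $r>0$, uniformly in $I\subseteq[0,\frac\pi4]$,
\[
\eps^r\int_I\tilde R_\eps^r(\omega)\,d\omega
=c_r\int_I(\sin x+\cos x)^r\,dx+O_r(\eps).
\]
\end{cor}

As explained in \cite{MS}, the moments are averages over expanding
circular arcs in the space of lattices. For sufficiently smooth functions,
spectral estimates and expansions of such averages are known. See
\cite{FF}, \cite{St} for horocycles, and \cite{CR} for circles on compact
surfaces. The function averaged here is discontinuous, so those results
do not apply to it directly.

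We telescope $\tilde\tau_\eps^r$ along the Stern--Brocot tree. This turns
the moment into a sum over primitive vectors $(q,a)$, with a
\emph{continuous} weight depending on $\|(q,a)\|$ and on $\bar a/q$
(Section 5). The spectral study of sums of this kind goes back to Good
\cite{Go} and Bykovskii \cite{By}. We evaluate them with Kuznetsov's
formula (Section 4). To avoid losing a logarithm, the endpoints of $I$
need separate care (Section 3). Theorem \ref{T1.2}\,(ii) is proved in
Section 6, by an argument in the spirit of Erd\H os and Fuchs \cite{EF}:
without the cusp forms, the same formula would force more cancellation on
individual circles $q^2+a^2=k$ than is possible when $k$ is prime. The
continuity of the weight is essential, and we make no claim about the
distribution function of $\eps\tilde\tau_\eps$.

\section{Kloosterman sums and automorphic forms}

We write $e(x)=e^{2\pi ix}$, $\br t=1+|t|$,
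$\sigma_\nu(n)=\sum_{d\mid n}d^\nu$ and
$\tilde g(s)=\int_0^\infty g(u)u^{s-1}du$. The inverse of $a$ modulo $q$
is $\bar a$, and $S(m,n;q)$ is the Kloosterman sum. The number $\delta>0$
is arbitrarily small and may change from line to line. Implied constants
may depend on $\delta$, on $r$ and on fixed cutoff functions. Before
Section 6 they do not depend on $I$.

Fix a smooth even function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and
supported in $[-2,2]$. For $u>0$ put $\beta(u)=\chi(u)-\chi(2u)$. The
letters $M,Y$ denote elements of $\{1,2,4,\dots\}$, so that
$\chi(m/M)=\sum_{Y\le M}\beta(m/Y)$ for $m\ge1$. We have
$\gamma(t)=\zeta(1-2it)/\zeta(2it)$ and the standard estimates
\begin{equation}\label{2.1}
\gamma(t_j)\ll t_j^{-1/2},\qquad \zeta(1+2it)^{-1}\ll\br t^\delta,\qquad
\zeta(2it)^{\pm1}\ll\br t^{\pm1/2+\delta}.
\end{equation}

Let $(\BB,df)$ be the measure space made of the following three families.
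\begin{itemize}
\item The forms $u_j$, with mass $\alpha_j$, parameter $t_f=t_j$ and
parity $\kappa_f=\pm1$.
\item The Eisenstein series, indexed by $t_f=t\in\R$, with measure
$\pi^{-1}|\zeta(1+2it)|^{-2}dt$, $\kappa_f=1$ and
$\lambda_f(n)=n^{it}\sigma_{-2it}(n)$.
\item The holomorphic Hecke cusp forms
$f=\sum\lambda_f(n)n^{k-1/2}e(nz)$ of weight $2k\ge12$, with mass a fixed
positive multiple of $\Gamma(2k)(4\pi)^{-2k}\|f\|^{-2}$.
\end{itemize}
By the bounds of Kim--Sarnak \cite{KS} and Deligne,
$\lambda_f(n)\ll n^{1/5}$ uniformly on $\BB$. For the first two families,
and respectively for the third, put
\begin{align*}
G_f(z)&=\Gamma(z+it_f)\Gamma(z-it_f)(\cos\pi z+\kappa_f\cosh\pi t_f),\\
G_f(z)&=\pi(-1)^k\,\Gamma(k-\tfrac12+z)/\Gamma(k+\tfrac12-z).
\end{align*}

\begin{lem}[Kuznetsov]\label{L2.1}
For $g\in C_c^\infty(0,\infty)$ and $m,n\ge1$,
\begin{multline*}
\sum_{q\ge1}\big(S(m,n;q)+S(m,-n;q)\big)g(q)\\
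=\int_\BB\lambda_f(m)\lambda_f(n)\,\frac1{2\pi i}\int_{(1/8)}
\tilde g(1+2z)(4\pi^2mn)^{-z}G_f(z)\,dz\,df .
\end{multline*}
\end{lem}

This is the sum of Theorems 2.3 and 2.5 of \cite{Mo}, after inserting the
Mellin transforms of the kernels
$\frac{\pi i}{2\sinh\pi t}(J_{2it}-J_{-2it})$, $2\cosh(\pi t)K_{2it}$ and
$\pi(-1)^kJ_{2k-1}$.

For an integer $K\ge1$, let $\BB_K$ consist of the nonholomorphic $f$ with
$K-1\le|t_f|\le K$, and $\BB'_K$ of the holomorphic $f$ with $K/2<k\le K$.

\begin{lem}\label{L2.2}
For $K,N,T\ge1$, real $x$, and complex $b_m$ with $\sum|b_m|^2\le1$,
\begin{align}
\int_{\BB_K}\Big|\sum_{m\le N}b_m\lambda_f(m)\Big|^2df
&\ll(KN)^\delta(K+N),\label{2.2}\\
\int_{\BB'_K}\Big|\sum_{m\le N}b_m\lambda_f(m)\Big|^2df
&\ll(KN)^\delta(K^2+N),\label{2.3}\\
\sum_{t_j\le T}\alpha_j\Big|\sum_{m\le N}b_m\lambda_j(m)m^{-it_j}\Big|^2
&\ll(TN)^\delta(T^2+T^{3/2}N^{1/2}+N^{5/4}),\label{2.4}\\
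\sum_{m\le N}\lambda_j(m)e(mx)&\ll(t_jN)^{1/2+\delta}.\label{2.5}
\end{align}
\end{lem}

The cuspidal part of \eqref{2.2} is due to Luo \cite{Lu2} and Jutila
\cite{Ju}, and its Eisenstein part follows from Cauchy's inequality and
\eqref{2.1}. The other three bounds are due to Deshouillers--Iwaniec
\cite[Theorem 2]{DI}, Luo \cite{Lu1} and Godber \cite[Theorem 1.2]{Gd}
respectively. The case $N=1$ shows that $\BB_K$ and $\BB'_K$ have measure
$O(K^{1+\delta})$ and $O(K^{2+\delta})$. We shall also use the inequality
\begin{equation}\label{2.6}
\max_{[K-1,K]}|P|^2\le\int_{K-1}^K\big(2|P|^2+|P'|^2\big),\qquad P\in C^1 .
\end{equation}

\section{Linear forms attached to the interval}

Throughout, $s=\sigma+2it$ with $|\sigma|\le3$. We have
\begin{equation}\label{3.1}
\sum_{m\ge0}|H_s(m)|^2\ll1,\qquad H_s(0)\ll\br t^{-1/2}.
\end{equation}
The first bound is Bessel's inequality. For the second, integrate by parts
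on $x\ge\br t^{-1/2}$. If $m\ge\br t$, the phases
$\pm2\pi mx-t\ln(1+x^2)$ have first derivative $\gg m$ in absolute value
and second derivative $O(m)$. Two integrations by parts then give
\begin{equation}\label{3.2}
H_s(m)=\frac1{\pi m}\Big[\Lambda(x)^{-s}\sin2\pi mx\Big]_{x_1}^{x_2}
+O\Big(\frac{\br t}{m^2}\Big)\ll\frac1m\qquad(m\ge\br t).
\end{equation}
Hence
\begin{equation}\label{3.3}
\sum_m|\beta(m/Y)H_s(m)|^2\ll\min(1,\br t/Y).
\end{equation}
Put
\[
L_Y(f,s)=\sum_{m\ge1}\beta(m/Y)H_s(m)\lambda_f(m)m^{(1-s)/2}.
\]
From \eqref{2.2}, \eqref{2.3} and \eqref{3.3} we get
\begin{equation}\label{3.4}
\begin{split}
\int_{\BB_K}|L_Y(f,s)|^2df&\ll(KY)^\delta Y^{1-\sigma}(K+|t|),\\
\int_{\BB'_K}|L_Y(f,s)|^2df&\ll(KY)^\delta Y^{1-\sigma}(K^2+|t|).
\end{split}
\end{equation}
The same bounds hold for $\partial L_Y/\partial s$, since differentiation
only introduces the factors $\ln m$ and $\ln\Lambda(x)$.

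The sums to be studied in this section are
\[
B_j^M=\sum_{Y\le M}L_Y(u_j,1+2it_j),\qquad
Z^M(s)=\sum_{m\ge1}\chi(m/M)H_s(m)\sigma_{1-s}(m).
\]
By \eqref{3.2}, \eqref{2.5} and partial summation, the series $B_j$
converges uniformly in $J$ for each $j$. Thus $B_j$ is continuous in
$(x_1,x_2)$, and $B_j=\lim_MB_j^M$.

\begin{lem}\label{L3.1}
For $T\ge1$,
\begin{align}
\sum_{t_j\le T}\alpha_j|B_j-B_j^M|^2
&\ll T^\delta\min(T^{11/12},T^4M^{-1+\delta})
\quad\mbox{if $M\ge T^{7/6}$},\label{3.5}\\
\sum_{t_j\le T}\alpha_j\big(|B_j|^2+|B_j^M|^2\big)&\ll T^{2+\delta}
\quad\mbox{for all $M$}.\label{3.6}
\end{align}
Consequently
\begin{equation}\label{3.7}
\sum_{t_j>T}\alpha_jt_j^{-5/2}|B_j|\ll T^{-1/3},\qquad
\sum_j\alpha_jt_j^{-5/2}|B_j-B_j^M|\ll M^{-1/5}.
\end{equation}
\end{lem}

\begin{proof}
Write $L_{Y,j}=L_Y(u_j,1+2it_j)$, and let $t_j\le T$ and $Y\ge T^{7/6}$.
The $l$th derivative of $\Lambda^{-1-2it_j}$ is $O_l(T^l)$, and
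$(T/Y)^{35}\le Y^{-5}$. Integrate by parts $35$ times in
$H_{1+2it_j}(m)$. Up to $O(Y^{-3})$, this expresses $L_{Y,j}$ as a
combination, with bounded coefficients, of the sums
\[
\sum_m\frac{\beta(m/Y)}m\Big(\frac Tm\Big)^le(\pm mx)\lambda_j(m)m^{-it_j},
\qquad0\le l<35,\quad x\in\{x_1,x_2\}.
\]
By \eqref{2.4},
\[
\sum_{t_j\le T}\alpha_j|L_{Y,j}|^2
\ll Y^\delta\big(T^2Y^{-1}+T^{3/2}Y^{-1/2}+Y^{1/4}\big),
\]
which is $O(T^{11/12+\delta})$ for $T^{7/6}\le Y\le T^{16/5}$.

On the other hand, the Fourier transform of $F(u)=\beta(u)u^{-l-1-it_j}$
has $L^1$-norm $\ll(\|F\|_2\|F'\|_2)^{1/2}\ll T^{1/2}$. Fourier inversion
and \eqref{2.5} give $L_{Y,j}\ll TY^{-1/2+\delta}$. So the same mean
square is $O(T^4Y^{-1+\delta})$ for all $Y\ge T^{7/6}$. At $Y=T^{16/5}$
this is $O(T^{4/5+\delta})$. Summing over $Y>M$ by Minkowski's inequality
proves \eqref{3.5}.

For $Y\le2T^{7/6}$, apply \eqref{2.6} to $P(t)=L_Y(u_j,1+2it)$ on the unit
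interval containing $t_j$. Then \eqref{3.4} gives
$\sum_{t_j\le T}\alpha_j|L_{Y,j}|^2\ll T^{2+\delta}$. Together with
\eqref{3.5} this proves \eqref{3.6}.

By Cauchy's inequality, a block $U/2<t_j\le U$ contributes
$O(U^{-1/2+\delta})$ to either sum in \eqref{3.7}. If $U\le M^{1/2}$, it
contributes $O(U^{1/2}M^{-1/2+\delta})$ to the second one. This proves
\eqref{3.7}.
\end{proof}

The Eisenstein analogue involves a twisted form of the divisor series
studied by Wilton \cite{Wi}.

\begin{lem}\label{L3.2}
For real $t\ne0$ the limit of $Z^M(1+2it)$ as $M\to\infty$ exists.
Uniformly in $M$ and $J$,
\[
Z^M(1+2it)/\zeta(1+2it)\ll\br t^{1/2+\delta}.
\]
\end{lem}

\begin{proof}
Let $T=2\br t$. By \eqref{3.3} and Cauchy's inequality, the blocks
$Y\le T^{40}$ contribute $O(T^{1/2+\delta})$ to $Z^M$. By \eqref{3.2} and
\eqref{2.1}, it remains to prove that, uniformly in $x\in[0,1]$,
\begin{equation}\label{3.8}
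\sum_{Y>T^{40}}|U_Y|\ll1+|\zeta(1+2it)|\ln T,
\end{equation}
where
\[
U_Y=\sum_m\frac{\beta(m/Y)}m\,\sigma_{-2it}(m)\sin2\pi mx .
\]
Let $a/q$ be the last convergent of $x$ with $q\le Y^{19/20}$, and let
$y=x-a/q$. Then $|y|\le q^{-1}Y^{-19/20}$.

Suppose that $q>Y^{1/20}$. Write $m$ as a product of two factors and sum
over the larger one by partial summation. Vinogradov's estimate
\cite[Lemma 2.2]{Va} gives
\[
U_Y\ll\frac TY\sum_{d\le\sqrt{2Y}}\min\Big(\frac Yd,\frac1{\dist(dx,\Z)}\Big)
\ll T\Big(\frac1q+\frac1{\sqrt Y}+\frac qY\Big)\ln Y
\ll\frac{T\ln Y}{Y^{1/20}}.
\]
These terms contribute $O(1)$ to \eqref{3.8}.

Suppose that $q\le Y^{1/20}$. In terms of Hurwitz zeta functions,
\[
\sum_m\frac{\sigma_{-2it}(m)e(\pm am/q)}{m^z}
=q^{-2z-2it}\sum_{b,c=1}^qe\Big(\pm\frac{abc}q\Big)
\zeta\Big(z,\frac bq\Big)\zeta\Big(z+2it,\frac cq\Big).
\]
The poles are at $z=1$ and $z=1-2it$. For both signs the residues are
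$q^{-1-2it}\zeta(1+2it)$ and $q^{-1+2it}\zeta(1-2it)$. On $\re z=\frac12$
we have $q^{-z}\zeta(z,b/q)\ll b^{-1/2}+q^{-1/2}|z|$, so the function
above is $O(qT|z|^2)$. On the same line the Mellin transform of
$v^{-1}\beta(v/Y)e(\pm vy)$ is $\ll Y^{-1/2}(Y^{1/20}/|z|)^4$. Mellin
inversion now gives
\[
U_Y=\int_0^\infty\Big(\frac{\zeta(1+2it)}{q^{1+2it}}
+\frac{\zeta(1-2it)}{q^{1-2it}}\,v^{-2it}\Big)
\beta\Big(\frac vY\Big)\sin(2\pi vy)\,\frac{dv}v+O(TY^{-1/4}).
\]
The integral is
\[
\ll q^{-1}|\zeta(1+2it)|\min\Big(Y|y|,\,1,\,\frac T{Y|y|}\Big),
\]
where the last bound comes from integration by parts. For a fixed
convergent the minimum sums over $Y$ to $O(\ln T)$. The sum of $1/q$ over
all convergents is $O(1)$, and \eqref{3.8} follows.
\end{proof}

The next lemma is needed only in Section 6.

\begin{lem}\label{L3.3}
For $2\le T\le M/2$ one has
$\int_{-T}^T|Z^M(1+2it)|^2dt\ll T^{7/4}\ln^4M$.
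\end{lem}

\begin{proof}
Let $s=1+2it$ with $|t|\le T$, and write
$Z^M(s)=\sum_{k,d}k^{-2it}\chi(dk/M)H_s(dk)$. By \eqref{3.2} the terms with
$k>2T$ contribute $O(\ln^2M)$. For $k\le2T$ we can remove $\chi$ at a cost
of $O(1/k)$, by \eqref{3.2} and the uniform boundedness of the partial
sums of
\[
\sum_{d\ge1}\frac{\sin2\pi dy}{\pi d}=-(\!(y)\!),
\]
where $(\!(y)\!)$ is the sawtooth function.

Put $D_k=\sum_{d\ge1}H_s(dk)$. By Poisson summation, $D_k$ is the
difference between a Riemann sum of $\Lambda^{-s}$ over $J$ and its
integral. So $D_k\ll1$, and the terms with $k\le T^{3/8}$ contribute
$O(T^{3/8})$. For the remaining $k$ we integrate by parts in $H_s(dk)$ and
sum over $d$, getting
\[
k^{-2it}D_k=\int_J(\!(kx)\!)\,d\big((k\Lambda(x))^{-s}\big)+O(1/k).
\]
The substitution $u=k\Lambda(x)$ yields
\[
Z^M(s)=-s\int_{T^{3/8}}^\infty P(u)u^{-s-1}du+O(T^{3/8}+\ln^2M),
\quad P(u)=\sum_k(\!(\sqrt{u^2-k^2}\,)\!).
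\]
Here $k$ runs over an interval contained in $[u/\sqrt2,u]$ which does not
depend on $t$. Van der Corput's theorem \cite[Chapter 2]{Kr} states that
$\sum(\!(F(k))\!)\ll\int|F''|^{1/3}+\max|F''|^{-1/2}$ when $F''$ is
monotone and does not vanish. It gives $P(u)\ll u^{2/3}$. By Plancherel's
theorem, the square of the first term has integral over $[-T,T]$ at most
$O\big(T^2\int_{T^{3/8}}^\infty u^{-5/3}du\big)=O(T^{7/4})$.
\end{proof}

\section{Primitive lattice points in a sector}

For a real function $w(u,x)$ on $(0,\infty)\times\R/\Z$ which is even in
$x$, put
\[
S_w(Q)=\sum_{\substack{q\ge1,\ \gcd(a,q)=1\\ a/q\in J}}
w\Big(\frac{\sqrt{q^2+a^2}}Q,\frac{\bar a}q\Big),\qquad
w_n(u)=\int_0^1w(u,x)\cos(2\pi nx)\,dx .
\]
We call $w$ \emph{admissible} if it is continuous, vanishes unless
$\frac12\le u\le2$, and is $C^\infty$ on each of the rectangles
$[\frac12,1]\times[0,\frac12]$ and $[1,2]\times[0,\frac12]$. Two
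integrations by parts in each variable then show that
\begin{equation}\label{4.1}
\tilde w_n(s)\ll_w(1+n)^{-2}\br t^{-2}.
\end{equation}
Let $W(t)$ be the supremum of $(1+n)^2|\tilde w_n(\sigma+2it)|$ over
$n\ge0$ and $\sigma\in\{-\frac12,1\}$. Define
\[
\CC_w^M(Q)=2\re\sum_{u_j\ \mathrm{even}}\alpha_j\gamma(t_j)B_j^MQ^{2it_j}
\sum_{n\ge1}\tilde w_n(1+2it_j)\lambda_j(n)n^{-it_j}
\]
and
\begin{multline*}
\EE_w^M(Q)=\frac1{2\pi i}\int_{(1)}
\Big(Z^M(s)+\tfrac12\zeta(s-1)H_s(0)\Big)\\
\times\Big(\tilde w_0(s)+\frac2{\zeta(s-1)}
\sum_{n\ge1}\tilde w_n(s)\sigma_{1-s}(n)\Big)\frac{Q^{s-1}}{\zeta(s)}\,ds .
\end{multline*}
We write $\CC_w$ for $\CC_w^M$ with $B_j$ in place of $B_j^M$.

\begin{lem}\label{L4.1}
For admissible $w$, $Q\ge1$ and any $M$,
\begin{multline*}
S_w(Q)=\frac{|I|\tilde w_0(2)}{\zeta(2)}\,Q^2+Q\,\CC_w^M(Q)+Q\,\EE_w^M(Q)\\
+O\Big(\|w\|_\infty+\|\partial_uw\|_\infty\frac{Q^2}M
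+\frac{M^{3/4+\delta}}{Q^{1/2}}\int_\R W(t)\br t^{-1/4+\delta}dt\Big).
\end{multline*}
The implied constant does not depend on $w$.
\end{lem}

\begin{proof}
Put $F_{q,a}(x)=1_J(x)w(q\Lambda(x)/Q,\bar a/q)$. Then $S_w(Q)$ is the sum
of $F_{q,a}(a/q)$ over $q\le2Q$ and all $a\in\Z$ prime to $q$. These
fractions are $(2Q)^{-2}$-spaced, and
$\|w\|_\infty\ll\|\partial_uw\|_\infty$. Hence replacing each
$F_{q,a}(a/q)$ by $F_{q,a}(a/q-y/M)$ changes the sum by
$O(\|w\|_\infty+\|\partial_uw\|_\infty Q^2|y|/M)$. We integrate in $y$
against the Schwartz function whose Fourier transform is $\chi$. This
accounts for the first two error terms.

Now apply Poisson summation in each class $a\pmod q$, and expand $w$ in
its Fourier series. The smoothed sum becomes
\begin{equation}\label{4.2}
\begin{split}
&\sum_{m,n\ge1}\chi(m/M)\sum_q\big(S(m,n;q)+S(m,-n;q)\big)g_{m,n}(q)\\
&\quad+\sum_{m\ge1}\chi(m/M)\sum_qS(m,0;q)g_{m,0}(q)\\
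&\quad+\sum_{n\ge1}\sum_qS(0,n;q)g_{0,n}(q)
+\frac12\sum_q\varphi(q)g_{0,0}(q),
\end{split}
\end{equation}
where
\[
g_{m,n}(q)=2\int_Jw_n\Big(\frac{q\Lambda(x)}Q\Big)\cos(2\pi mx)\,dx,
\qquad\tilde g_{m,n}(s)=Q^s\tilde w_n(s)H_s(m).
\]

In the last three sums we use Mellin inversion and the identities
\[
\sum_q\frac{S(m,0;q)}{q^s}=\frac{\sigma_{1-s}(m)}{\zeta(s)},\qquad
\sum_q\frac{\varphi(q)}{q^s}=\frac{\zeta(s-1)}{\zeta(s)},
\]
and we move the line from $\sigma=3$ to $\sigma=1$. Since
$H_2(0)=2|I|$, the pole at $s=2$ gives the main term. The integrals on
$\sigma=1$ are three of the four terms obtained by expanding the product
in $Q\,\EE_w^M(Q)$.

To the first sum in \eqref{4.2} we apply Lemma \ref{L2.1}, and we move the
line to $\re z=-\frac34$. Strictly speaking we do this for a
multiplicative mollification of $g_{m,n}$. The mollification is then
removed by dominated convergence, since by \eqref{4.1} all the sums and
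integrals below converge absolutely.

The only poles crossed are at $z=\pm it_f$, for nonholomorphic $f$ with
$\kappa_f=1$. The residue of $(4\pi^2)^{-z}G_f(z)$ there is
$\gamma(\pm t_f)$. So the cusp forms contribute $Q\,\CC_w^M(Q)$. For the
Eisenstein series the two poles contribute equally, and
\[
\frac{\gamma(t)}{|\zeta(1+2it)|^2}=\frac1{\zeta(2it)\zeta(1+2it)}.
\]
They therefore give the fourth term of $Q\,\EE_w^M(Q)$, the one containing
$Z^M(s)/\zeta(s-1)$.

On the new line write $z=-\frac34+it$ and $s=1+2z=-\frac12+2it$. The sum
over $n$ is $\ll W(t)\sum n^{-2+3/4+1/5}\ll W(t)$. What remains is
therefore
\begin{equation}\label{4.3}
\ll Q^{-1/2}\int_\R W(t)\sum_{Y\le M}\int_\BB|G_f(z)L_Y(f,s)|\,df\,dt .
\end{equation}
Stirling's formula gives
\[
G_f(z)\ll\begin{cases}
(K+|t|)^{-5/4}\br{K-|t|}^{-5/4}&\mbox{on $\BB_K$},\\
(K+|t|)^{-5/2}&\mbox{on $\BB'_K$}.
\end{cases}
\]
By \eqref{3.4} and Cauchy's inequality, the integral of $|L_Y|$ is
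$\ll Y^{3/4+\delta}(K+|t|)^{1+\delta}$ over $\BB_K$, and
$\ll Y^{3/4+\delta}(K+|t|)^{2+\delta}$ over $\BB'_K$. We sum over all $K$
in the first case and over powers of $2$ in the second. The inner integral
in \eqref{4.3} is then $O(Y^{3/4+\delta}\br t^{-1/4+\delta})$, which
proves the lemma.
\end{proof}

\begin{cor}\label{C4.2}
For a fixed admissible $w$ and $Q>0$, write
\[
S_w(Q)=\frac{|I|\tilde w_0(2)}{\zeta(2)}\,Q^2+Q\,\CC_w(Q)+Q\,\varrho_w(Q).
\]
Then $\CC_w$ and $\varrho_w$ are bounded uniformly in $Q$ and $I$, and
$\varrho_w(Q)\to0$ as $Q\to\infty$ for each $I$. If $I=[0,\frac\pi4]$,
then $\varrho_w(Q)\ll_w\exp(-c\sqrt{\ln Q})$ for $Q\ge1$.
\end{cor}

\begin{proof}
By \eqref{4.1}, \eqref{2.1} and \eqref{3.7}, the series $\CC_w$ converges
absolutely, $\CC_w\ll_w1$, and $\CC_w-\CC_w^M\ll_wM^{-1/5}$. For $Q<1$ we
have $S_w(Q)\ll_wQ$, since the sum is empty when $Q<\frac12$. For $Q\ge1$
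take $M\asymp Q^{3/2}$ in Lemma \ref{L4.1}. The error there is
$O_w(Q^{5/8+\delta})$, so
\[
\varrho_w(Q)=\EE_w^M(Q)+O_w(Q^{-1/4}).
\]
Now $\EE_w^M(Q)=\int_\R P_M(t)Q^{2it}dt$ with $P_M$ independent of $Q$. By
Lemma \ref{L3.2}, \eqref{2.1} and \eqref{4.1}, we have
$P_M(t)\ll_w\br t^{-3/2+\delta}$ uniformly in $M$ and $I$. Hence
$\varrho_w\ll_w1$. By the same lemma $P_M$ converges almost everywhere, and
so in $L^1$. The Riemann--Lebesgue lemma gives $\varrho_w(Q)\to0$.

If $J=[0,1]$, the boundary term in \eqref{3.2} vanishes. With \eqref{3.1}
this gives $Z^M(s)\ll\br t^{2/3}$ for $\frac9{10}\le\sigma\le1$, uniformly
in $M$. In this strip we also have $1\ll|\zeta(s-1)|\ll\br t^{2/3}$. We
move the path in $\EE_w^M$ to $\sigma=1-c_0/\ln(2+|t|)$, inside the
classical zero-free region, where $1/\zeta(s)\ll\ln(2+|t|)$. The integrand
there is $O_w(Q^{\sigma-1}\br t^{-5/4})$, and the last claim follows.
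\end{proof}

\section{The moments of the first exit time}

We may assume that $\eps<\frac1{10}$. For $v=(q,a)$ put
\[
p(v)=q\cos\omega+a\sin\omega,\qquad h(v)=a\cos\omega-q\sin\omega .
\]
Two lattice points with $|h|\le\eps$ have values of $p$ more than $2\eps$
apart. So the center $v_\eps(\omega)$ of the first disc met is the lattice
point with $|h|\le\eps$ and least positive $p$. Also
$|\tilde\tau_\eps-\|v_\eps\||\le\eps$.

Let $\VV$ be the set of primitive vectors $v=(q,a)$ with $0<a<q$. Let
$a_1/q_1<a/q<a_2/q_2$ be consecutive Farey fractions of order $q$, and call
$v_i=(q_i,a_i)$ the parents of $v$. Then $v=v_1+v_2$, $\det(v_1,v_2)=1$
and $q_1=\bar a$. Denote the longer parent by $v^*$. The set $\VV$ is a
binary tree with root $(2,1)$, in which the children of $v$ are $v+v_1$
and $v+v_2$. Outside the root, $v^*$ is the predecessor of $v$, while
$(2,1)^*=(1,1)$. For $\eps\ge0$ define
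\[
\Omega_v(\eps)=\{\omega\in[0,\tfrac\pi4]\,;\,h(v_1)<-\eps,\ h(v_2)>\eps\}.
\]
This is the interval $(\arg v_1,\arg v_2)$, shortened at its two ends by
$\arcsin(\eps/\|v_1\|)$ and $\arcsin(\eps/\|v_2\|)$.

\begin{lem}\label{L5.1}
Let $\tan\omega\in(0,1)$ be irrational. The $v$ with
$\omega\in\Omega_v(0)$ form an infinite path starting at the root. If
$\omega\in\Omega_{(2,1)}(\eps)$, those with $\omega\in\Omega_v(\eps)$ form
a finite initial part of this path. That part ends at $v_\eps(\omega)$,
and $\|v_\eps(\omega)\|\le\sqrt2/\eps$.
\end{lem}

\begin{proof}
Since $h(v)=h(v_1)+h(v_2)$, we have for all $\eps\ge0$
\[
\Omega_{v+v_1}(\eps)=\Omega_v(\eps)\cap\{h(v)>\eps\},\qquad
\Omega_{v+v_2}(\eps)=\Omega_v(\eps)\cap\{h(v)<-\eps\}.
\]
So both sets of vectors are paths starting at the root, and the first is
infinite. If $\omega\in\Omega_v(\eps)$, then
\[
1=p(v_1)h(v_2)-p(v_2)h(v_1)>\eps p(v)\ge\eps\|v\|/\sqrt2 .
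\]
The second path therefore has a last element $v$, and $|h(v)|\le\eps$. A
lattice point $kv_1+lv_2$ with $|h|\le\eps$ and $p>0$ must have
$k,l\ge1$. Hence $v=v_\eps(\omega)$.
\end{proof}

Fix a smooth real function $\eta$ equal to $1$ on $[0,\frac12]$ and to $0$
on $[1,\infty)$, and put $\phi(u)=u^r(1-\eta(u))$. Let $w$ be the
continuous function, even and periodic in $x$, given for $0<x\le\frac12$ by
\begin{equation}\label{5.1}
w(u,x)=\frac{\phi(u)-\phi(u(1-x))-\min(1,u)\,u^r(1-(1-x)^r)}{u^2x(1-x)}.
\end{equation}
It vanishes for $u\ge2$ and equals $-u^{r-1}\psi_r(x)$ for $u\le\frac12$.

\begin{lem}\label{L5.2}
The difference
\[
\eps^r\int_I\tilde\tau_\eps^r(\omega)\,d\omega-\eps^2S_w(1/\eps)
\]
is $O(\eps)$ uniformly in $I$, and $o(\eps)$ for each fixed $I$. For
$I=[0,\frac\pi4]$ it is $O(\eps^{1+\min(r,1)}\ln^2\frac1\eps)$.
\end{lem}

\begin{proof}
Call an error \emph{small} if it is $O(\eps^{1+\min(r,1)}\ln^2\frac1\eps)$.
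For $v\in\VV$ put $u=\eps\|v\|$, $u_*=\eps\|v^*\|\in[u/2,u]$, and
\begin{align*}
f_v&=(u^r-u_*^r)1_{\Omega_v(\eps)}
-\big(u^r\eta(u)-u_*^r\eta(u_*)\big)1_{\Omega_v(0)}\\
&=\big(\phi(u)-\phi(u_*)\big)1_{\Omega_v(0)}
-(u^r-u_*^r)1_{\Omega_v(0)\setminus\Omega_v(\eps)}.
\end{align*}
This function vanishes if $u>2$. By Lemma \ref{L5.1}, both terms in the
first line telescope when summed over $v$, and their boundary terms
$(\eps\sqrt2)^r$ cancel. Thus
\[
\sum_vf_v(\omega)=(\eps\|v_\eps(\omega)\|)^r
\]
for almost all $\omega\in\Omega_{(2,1)}(\eps)$. The other directions have
measure $O(\eps)$, and both sides are $O(\eps^r)$ almost everywhere on
them. Replacing $\|v_\eps\|$ by $\tilde\tau_\eps$ costs
$O(\eps^{1+r}\|v_\eps\|^{r-1})$. Hence $\eps^r\int_I\tilde\tau_\eps^r$
equals $\sum_v\int_If_v$ up to a small error.

Let $u\le2$, and put
\[
x=\frac{\min(q_1,q_2)}q=\dist\Big(\frac{\bar a}q,\Z\Big),\qquad
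\Delta=\frac1{q_1q_2},\qquad \ell=\frac{\eps^2}{u^2x(1-x)}.
\]
From $|a_i/q_i-a/q|=1/(qq_i)\le\Delta$ we get
\[
\frac{\|v_i\|}{\|v\|}=\frac{q_i}q\Big(1+O\Big(\frac1{qq_i}\Big)\Big),
\qquad u_*=u(1-x)+O(ux\Delta).
\]
Since $\sin|\Omega_v(0)|=1/(\|v_1\|\|v_2\|)$ and $\eps^2\ll\Delta$, it
follows that
\[
|\Omega_v(0)|=\ell\,(1+O(\Delta)),\qquad
|\Omega_v(0)\setminus\Omega_v(\eps)|=\ell\min(1,u)(1+O(\Delta)).
\]
The second expression for $f_v$ now gives
\[
\int|f_v|\ll\eps^{1+r}q^{r-1},\qquad
\int f_v=\eps^2w(u,x)+O(\eps^{1+r}q^{r-1}\Delta).
\]
The last errors add up to
$O(\eps^{1+r}\sum_{q\le2/\eps}q^{r-2}\ln q)$, which is small. The
contribution of $(1,0)$ and $(1,1)$ to $\eps^2S_w(1/\eps)$ is small too.

Finally, $\int_If_v=1_J(a/q)\int f_v$ unless $\Omega_v(0)$ contains an
endpoint of $I$. For each endpoint the exceptional $v$ form a path. Their
first coordinates are distinct and form a set $\mathcal Q$, and the
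resulting error is
\[
\ll\eps^{1+r}\sum_{q\in\mathcal Q,\ q\le2/\eps}q^{r-1}\ll\eps .
\]
The set $\mathcal Q$ is empty for the endpoints $0$ and $\frac\pi4$, and
finite for an endpoint of rational slope. For an irrational slope the gaps
in $\mathcal Q$ are denominators of parents, whose slopes converge to that
irrational number. So the gaps tend to infinity. In all cases $\mathcal Q$
has density zero, and the error is $o(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1.2}\,(i) and \ref{T1.3}\,(i), and of
the upper bound in Theorem \ref{T1.1}]
For $k\ge-1$ put $w^{(k)}(u,x)=2^{k(r-1)}\beta(u)w(2^{-k}u,x)$. These
weights are admissible, and they coincide for $k\ge2$. Moreover
\[
S_w(Q)=\sum_{k\ge-1}2^{k(1-r)}S_{w^{(k)}}(2^{-k}Q),\qquad
\tilde w_n(s)=\sum_{k\ge-1}2^{k(1-r-s)}\tilde w^{(k)}_n(s)
\]
for $\sigma>1-r$. Corollary \ref{C4.2} with $Q=1/\eps$ gives
\[
\eps^2S_w(Q)=\frac{|I|\tilde w_0(2)}{\zeta(2)}+\eps\,\CC_w(Q)
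+\eps\sum_{k\ge-1}2^{-kr}\varrho_{w^{(k)}}(2^{-k}Q).
\]
Here $\CC_w(Q)=\sum_k2^{-kr}\CC_{w^{(k)}}(2^{-k}Q)$ converges absolutely and
is uniformly bounded. The last sum is uniformly bounded, and it tends to
$0$ for fixed $I$ by dominated convergence. For $I=[0,\frac\pi4]$ it is
$O(\exp(-c\sqrt{\ln Q}))$ for some $c>0$, as one sees by splitting at
$2^k=\sqrt Q$. In view of Lemma \ref{L5.2}, it remains to identify the
first two terms.

Rewrite \eqref{5.1} as
\[
w(u,x)=u^{r-2}\Big(\max(1-u,0)\,\psi_r(x)
-\frac{\eta(u)-(1-x)^r\eta(u(1-x))}{x(1-x)}\Big).
\]
With $z=s+r-2$ this gives
\begin{equation}\label{5.2}
\tilde w_n(s)=\frac{\hat\psi_r(n)}{z(z+1)}-\tilde\eta(z)\hat\psi_{2-s}(n),
\qquad\tilde\eta(z)=-\frac1z\int_0^\infty\eta'(u)u^z\,du,
\end{equation}
first for $\re z>0$, and then by continuation for $\re z>-1$, $z\ne0$.
Since $\psi_0=0$, we find $\tilde w_0(2)/\zeta(2)=c_r$.

The first term of \eqref{5.2} contributes $\Phi_{r,I}(\ln Q)$ to
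$\CC_w(Q)$. This series converges absolutely by \eqref{3.7}, because
$A_j\ll1$. The second term contributes to the coefficient of $Q^{2it}$ an
amount $\tilde\eta(r-1+2it)C'(t)$, where $C'(t)$ does not depend on $\eta$.
The coefficients of an absolutely convergent trigonometric series are
determined by its values up to $o(1)$ at infinity, and the moment does not
depend on $\eta$. So the coefficients of $\CC_w$ do not depend on $\eta$.
But adding a narrow bump to $\eta$ changes $\tilde\eta(r-1+2it)$. Hence
$C'(t)=0$ and $\CC_w(Q)=\Phi_{r,I}(\ln Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.3}\,(ii)]
The function $\Phi_{r,I}$ is additive in $I$. By \eqref{3.7} and the
continuity of each $B_j$, we have $\sup|\Phi_{r,I}|\to0$ as $|I|\to0$. Let
$\eps\varrho(b,\eps)$ be the remainder in \eqref{1.2} for $I=[0,b]$; it is
continuous in $b$. If the claim fails, the closed sets
\[
\{b\,;\,|\varrho(b,\eps)|\le N\vartheta(\eps)\ \mbox{for all }\eps<1/N\},
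\qquad N=10,11,\dots,
\]
cover $[0,\frac\pi4]$. By Baire's theorem one of them has an interior
point $b=\arg v$ with $v\in\VV$. Put $b'=b+\eps/\|v\|$. Then
$\varrho(b',\eps)-\varrho(b,\eps)\to0$ as $\eps\to0^+$. However,
$\tilde\tau_\eps\le\|v\|$ on $[b,b']$, so this difference tends to
$-c_r/\|v\|\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1.4}]
Counting the integer lines crossed by the unfolded trajectory gives
$\tilde R_\eps=\tilde\tau_\eps(\sin\omega+\cos\omega)+O(1)$. Since
$\tilde\tau_\eps\ge\frac12$,
\[
\tilde R_\eps^r=\tilde\tau_\eps^r(\sin\omega+\cos\omega)^r
+O(\tilde\tau_\eps^{r-1}).
\]
The disc at $v$ subtends an angle $O(\eps/\|v\|)$, so
\[
\int_I\tilde\tau_\eps^{r-1}(\omega)\,d\omega
\ll\eps\sum_{0<\|v\|\le2/\eps}\|v\|^{r-2}\ll\eps^{1-r}.
\]
Now integrate by parts, using the uniform upper bound in Theorem \ref{T1.1}.
\end{proof}

\section{The non-vanishing of the second term}

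In this section $I$ is fixed and has positive length, and implied
constants may depend on it. Put $\psi^\circ=\psi_r-\hat\psi_r(0)$ and
\[
b_k=\sum_{\substack{q^2+a^2=k,\ q\ge1\\ \gcd(a,q)=1,\ a/q\in J}}
\psi^\circ\Big(\frac{\bar a}q\Big),\qquad
\Sigma(Q)=\sum_{Q^2\le k\le2Q^2}|b_k| .
\]

\begin{lem}\label{L6.1}
There is $C>0$ such that $\Sigma(Q)\gg Q^2(\ln Q)^{-C}$ for large $Q$.
\end{lem}

\begin{proof}
The formula defining $\psi_r$ is real analytic on $(-\infty,1)$ and
unbounded as $x\to1$, so it is not constant. Hence $\psi^\circ$ has
finitely many zeros on $\R/\Z$, each of finite order. For some $C'$ it
follows that $|\psi^\circ(x)|\gg(\ln Q)^{-C'}$ unless $x$ is within
$(\ln Q)^{-2}$ of a zero. The map $a\mapsto\bar a$ permutes the reduced
residues, so only $O(Q^2(\ln Q)^{-2})$ pairs with $0\le a\le q\le2Q$ have
$\bar a/q$ in this exceptional set.

By Hecke's theorem on Gaussian primes in sectors \cite{He}, there are
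$\gg Q^2/\ln Q$ primes $k=q^2+a^2\in[Q^2,2Q^2]$ with $a/q\in J$. For each
of them $b_k$ consists of a single term, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.2}\,(ii)]
Suppose that
\begin{equation}\label{6.1}
\sum_{u_j\ \mathrm{even},\ t_j=t}\alpha_jA_jB_j=0
\qquad\mbox{for all sufficiently large $t$}.
\end{equation}
For large $Q$ we now use the admissible weight $w(u,x)=F(u)\psi^\circ(x)$,
where
\[
F(u)=\sum_{Q^2\le k\le2Q^2}\operatorname{sgn}(b_k)\,\chi\big(4(Q^2u^2-k)\big).
\]
Then $S_w(Q)=\Sigma(Q)$, $\tilde w_0=0$, and
$\tilde w_n=\hat\psi_r(n)\tilde F$ for $n\ge1$. We have
$F^{(l)}\ll_lQ^{2l}$ for $l\ge0$. Integration by parts, and Plancherel's
theorem combined with \eqref{2.6}, give respectively
\begin{equation}\label{6.2}
W(t)\ll_l(Q^2/|t|)^l,\qquad
\sum_{K\ge1}\ \max_{K-1\le|t|\le K}W(t)^2\ll1 .
\end{equation}

Apply Lemma \ref{L4.1} with $M\asymp Q^{5/2}$. The main term vanishes. Put
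$T=Q^{2+\delta}$, so that $M\ge T^{7/6}$. By \eqref{6.2}, \eqref{3.6} and
Lemma \ref{L3.2}, the ranges $|t|>T$ and $t_j>T$ contribute $O(1)$ in
total. By Cauchy's inequality, the error term of Lemma \ref{L4.1} is
\[
\ll Q^4M^{-1}+Q^{-1/2}M^{3/4+\delta}T^{1/4+\delta}\ll Q^{15/8+\delta}.
\]
Next, \eqref{2.1}, \eqref{3.1}, \eqref{6.2} and Lemma \ref{L3.3}, applied
on dyadic ranges of $t$, give
\[
\EE_w^M(Q)\ll1+\int_{-T}^TW(t)\br t^{-1/2+\delta}
\big(|Z^M(1+2it)|+1\big)dt\ll Q^\delta T^{3/8}\ll Q^{3/4+\delta}.
\]
Finally, the sum over $n$ in $\CC_w^M(Q)$ equals $\tilde F(1+2it_j)A_j$. By
\eqref{6.1} we may replace $B_j^M$ there by $B_j^M-B_j$, at a cost of
$O(1)$. Then \eqref{6.2} and \eqref{3.5} give
\begin{align*}
\CC_w^M(Q)&\ll1+\Big(\sum_{t_j\le T}\frac{\alpha_jW(t_j)^2}{t_j}\Big)^{1/2}
\Big(\sum_{t_j\le T}\alpha_j|B_j-B_j^M|^2\Big)^{1/2}\\
&\ll T^{11/24+\delta}\ll Q^{11/12+\delta}.
\end{align*}
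Altogether $\Sigma(Q)\ll Q^{23/12+\delta}$, which contradicts Lemma
\ref{L6.1}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1.1}]
The function $\Phi_{r,I}$ is real and uniformly almost periodic. It has
mean zero and is not identically zero. Hence
$\inf\Phi_{r,I}<0<\sup\Phi_{r,I}$, and both extreme values are approached
along sequences tending to $+\infty$. By \eqref{1.2} they are the lower
and upper limits of $E_{r,I}(\eps)/\eps$.
\end{proof}

\end{document}
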